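# Products of traceless elements in free skew-fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the free skew-field over an arbitrary field the identity is not a product of sums of commutators. More generally, it is not a product of rational functions whose matrix values have trace zero. In particular, a question of Gardella and Thiel has a negative answer for every prescribed center, in every characteristic.

## Introduction

Let $D$ be a noncommutative division algebra and let $[D,D]$ be the additive span of the commutators $[f,g]=fg-gf$. There are two natural factorization problems: a) to write a given element of $D$ as a product of commutators, and b) to write it as a product of elements of $[D,D]$.

For matrices of size at least two over a field, two commutators suffice [B]. The same holds for matrices over a division algebra with infinite center [BGT]. Gardella and Thiel showed that every element of $D$ is a sum of two products of two commutators, and asked whether one product is always enough [GT, Proposition 5.8 and Question 5.9]. It is enough for skew Laurent series over a field [JK] and for finite-dimensional division algebras [BJR].

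The first counterexample is due to Klep and Volčič [KV, Corollary 5.3]. They proved that the identity of the free skew-field is not a product of commutators. Their proof rests on the corresponding fact for brackets in the free Poisson field [KV, Lemma 5.1], and this fact requires characteristic zero. Indeed, in characteristic $p$ the element $z=\{x,y\}$ satisfies
$$\{x,yz^{-p}\}\cdot\{x,y\}^{p-1}=1 .$$
To our knowledge, problem a) in positive characteristic and problem b) in any characteristic have remained open.

In this paper we give a negative solution of both. An element of the free skew-field is called *traceless* if all its matrix values have trace zero. Sums of commutators are traceless. Our main result, Theorem 1.2.2, implies that over any field
$$c_1c_2\cdots c_m\neq 1 \tag{0.1}$$
whenever $m\ge1$ and $c_1,\dots,c_m$ are traceless.

The proof does not use Poisson brackets. We evaluate rational functions at diagonal matrices over a quantum torus, perturbed by generic matrices of valuation $\rho$. Each nonzero element under consideration gives a piecewise linear function of $\rho$ which is constant for large $\rho$, and products give sums. For a traceless element the leading form of the trace does not depend on the perturbation. This forces the first change of its function, as $\rho$ decreases, to be downwards. Such changes cannot cancel.

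We use the determinant of Dieudonné [D] and the realization of rational functions as quasideterminants [GR, CR]. Three other ideas are adapted from earlier work. Proposition 3.1.1 is a valued analogue of Amitsur's theorem that generic matrices form a domain, and of the regularity lemma of [IQS]. Block bidiagonal matrices are the standard way to compute higher derivatives in noncommutative function theory [KVV]. The direct sum argument in Lemma 1.3.1 follows [CHSY].

## 1. Traceless elements

### 1.1. The free skew-field

Let $k$ be a field, $\bar k$ its algebraic closure, and $F=k\langle x_1,\dots,x_g\rangle$, $g\geq2$. An $N\times N$ matrix over $F$ is *full* if it is not the product of an $N\times(N-1)$ and an $(N-1)\times N$ matrix. The free skew-field $U$ is the division algebra generated by $F$ over which exactly the full matrices become invertible. Its center is $k$, and it embeds in the free skew-field over $\bar k$; see [C].

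Every $f\in U$ has a *representation*
$$f=\alpha P^{-1}\beta,\qquad P=P_0+P_1x_1+\dots+P_gx_g ,$$
where $P$ is full and the row $\alpha$, the column $\beta$ and the matrices $P_j$ have entries in $k$ [CR]. Set
$$\tilde P=\begin{pmatrix}P&\beta\\ \alpha&0\end{pmatrix}.$$
The corner quasideterminant (Schur complement) of $\tilde P$ is $-f$. So $\tilde P$ is full if and only if $f\ne0$.

Let $X$ be a $g$-tuple of $n\times n$ matrices over a division $k$-algebra. We say that $f$ is *defined at* $X$ if it has a representation with $P(X)$ invertible. Then we set $f(X)=\alpha P(X)^{-1}\beta$.

The elements defined at $X$ form a subalgebra, evaluation is a homomorphism on it, and $f^{-1}$ is defined at $X$ when $f(X)$ is invertible. This follows from the usual block formulas for sums, products and inverses. The value does not depend on the representation: for a representation of $0$ the matrix $\tilde P$ is not full, so $\tilde P(X)$ has the same rank as $P(X)$.

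We need two known results.

**Proposition 1.1.1.** *Let $P=P_0+\sum P_jx_j$ be a full $N\times N$ matrix.*

(a) [DM] *If $k$ is infinite and $n\ge N$, then $P(Z)$ is invertible for some $Z\in M_n(k)^g$.*

(b) [A], [C, Chapter 6] *If $Q$ is a division $k$-algebra of infinite dimension over an infinite center, then $P(y)$ is invertible for some $y\in Q^g$.*

By taking direct sums, we may apply both statements to finitely many matrices at once.

### 1.2. The main theorem

We call $c\in U$ *traceless* if $\operatorname{tr}c(Z)=0$ for every $n$ and every $Z\in M_n(\bar k)^g$ at which $c$ is defined. Here representations over $\bar k$ are allowed.

**Proposition 1.2.1.** *Every element of $[U,U]$ is traceless.*

*Proof.* Let $c=\sum_i[f_i,f_i']=\alpha P^{-1}\beta$. For large $n$ all the $f_i,f'_i$ are defined on a dense open subset of $M_n(\bar k)^g$. Hence $\operatorname{tr}c(Z)=0$ whenever $Z$ has large size and $P(Z)$ is invertible. If $Z$ has arbitrary size, choose $Z'$ of large size with $P(Z')$ invertible. Then $\operatorname{tr}c(Z)=\operatorname{tr}c(Z\oplus Z')-\operatorname{tr}c(Z')=0$. ∎

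The elements of $U$ which are defined and nonzero at some point of $\bar k^g$ form a group $H_0$. It contains $k^*$ and the $x_j$. Let $H$ be the product of $H_0$ and the commutator subgroup of $U^*$.

**Theorem 1.2.2.** *Let $k$ be any field and let $c_1,\dots,c_m\in U$ be traceless, $m\geq1$. Then $c_1c_2\cdots c_m\notin H$.*

The proof is given in Section 4. We first state some consequences.

**Corollary 1.2.3.** *For every field $k$ there is a noncommutative division algebra $D$ with center $k$ in which $1$ is not a nonempty product of elements of $[D,D]$. In particular, the two summands in the theorem of Gardella and Thiel cannot be reduced to one, whatever the center.*

**Corollary 1.2.4.** *There is a homomorphism from $U^*$ to a totally ordered abelian group which vanishes on $H$ and is positive on every nonzero traceless element.*

*Proof.* Write the abelian group $(U^*/H)\otimes\mathbb Q$ additively. By Theorem 1.2.2, no nonempty positive rational combination of classes of nonzero traceless elements is zero. By Zorn's lemma the cone of these combinations is contained in the positive cone of a total order. ∎

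**Examples.** a) None of $1$, $x_1$, $[x_1,x_2]^{-1}$ is a product of traceless elements. In particular, none is a product of values of homogeneous Lie polynomials of degree at least two, or of standard polynomials of even degree.

b) If $c\ne0$ is traceless, then no negative power of $c$ is traceless.

c) If $[f,f']\ne0$, then $f=[f,ff']\,[f,f']^{-1}$. So the nonzero commutators do generate $U^*$ as a group.

It is enough to prove Theorem 1.2.2 over $\bar k$. *From now on $k$ is algebraically closed.*

### 1.3. Taylor coefficients

Let $c=\alpha P^{-1}\beta$ and $R=P^{-1}$. Fix an index $j$. Let $\odot$ denote the product of matrices in which entries are multiplied by $\otimes_k$. For $r\ge1$ set
$$(-1)^r\,\alpha R\odot P_jR\odot\dots\odot P_jR\beta=\sum c_0\otimes c_1\otimes\dots\otimes c_r\in U^{\otimes(r+1)}. \tag{1.1}$$
The summation index is suppressed. All the factors $c_i$ are linear combinations of entries of $R$.

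Suppose that $P(X)$ is invertible. Let $X'$ be obtained from $X$ by replacing $X_j$ with $X_j+se$, where $e$ is a matrix and $s$ is a central variable. The geometric series gives
$$c(X')=c(X)+\sum_{r\ge1}s^r\sum c_0(X)\,e\,c_1(X)\,e\cdots e\,c_r(X). \tag{1.2}$$

**Lemma 1.3.1.** *If $c$ is traceless, then the tensor*
$$\Theta_r=\sum c_rc_0\otimes c_1\otimes\dots\otimes c_{r-1}$$
*has zero image in the symmetric power $\operatorname{Sym}_k^rU$.*

*Proof.* Let $V$ be the span of the entries of $R$ and their pairwise products. Consider the linear forms
$$\ell(f)=\eta f(Z)\xi$$
on $V$. Here $Z$ is a tuple of matrices over $k$ with $P(Z)$ invertible, $\eta$ is a row, and $\xi$ is a column.

Taking direct sums shows that these forms make up a subspace of $V^*$. By Proposition 1.1.1(a) they have no common nonzero kernel. So they exhaust $V^*$.

Apply (1.2) with $X=Z$ and $e=\xi\eta$. The trace of the left-hand side is zero. The coefficient of $s^r$ gives
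$$\sum\ell(c_rc_0)\,\ell(c_1)\cdots\ell(c_{r-1})=0 .$$
Thus $\Theta_r$ vanishes as a polynomial function on $V^*$. Since $k$ is infinite, the lemma follows. ∎

## 2. Valuations

### 2.1. Leading forms and determinants

Let $E$ be a division algebra with a real-valued valuation $v$. We assume that the graded ring
$$\operatorname{gr}E=\bigoplus_\gamma E_{\ge\gamma}/E_{>\gamma}$$
is commutative. It is a domain. If $v(f)\ge\gamma$, we write $[f]_\gamma$ for the class of $f$ in degree $\gamma$. The *leading form* of $f\neq0$ is $\bar f=[f]_{v(f)}$.

For a nonzero matrix $A$, let $\nu(A)$ be the least valuation of its entries and let $\bar A=[A]_{\nu(A)}$. For a square matrix $A$, let $\delta(A)$ be the valuation of its Dieudonné determinant, with $\delta(A)=\infty$ if $A$ is singular.

The function $\delta$ is additive on products and on the diagonal blocks of block triangular matrices. It vanishes on elementary and permutation matrices. For invertible $A$ it follows that
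$$\delta\begin{pmatrix}A&B\\ C&0\end{pmatrix}=\delta(A)+\delta(CA^{-1}B). \tag{2.1}$$
If $\nu(A)\ge0$, then $\delta(A)\ge0$. To see this, use Gaussian elimination with pivots of least valuation.

**Lemma 2.1.1.** *Let $A$ be an $n\times n$ matrix with $\det\bar A\ne0$. Then $A$ is invertible and $\delta(A)=n\nu(A)$.*

*Proof.* Write $A=\pi A'$, where $\pi$ is an entry of least valuation. The matrix $A'$ is invertible modulo the maximal ideal of the valuation ring, hence over that ring. So $\delta(A')=0$. ∎

### 2.2. Polynomials in central variables

Let $t$ be a finite set of central variables and let $E(t)$ be the Ore field of fractions of $E[t]$. For $\rho\ge0$ the formula
$$v_\rho\Big(\sum_I e_It^I\Big)=\min_I\big(v(e_I)+\rho|I|\big)$$
defines a valuation on $E[t]$ with graded ring $(\operatorname{gr}E)[t]$. It extends to $E(t)$. We write $\nu_\rho$ and $\delta_\rho$ for the corresponding functions of matrices.

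For $f\ne0$ the function $\rho\mapsto v_\rho(f)$ is continuous and has finitely many linear pieces. If $v$ takes integer values, then every piece has the form $\kappa+\lambda\rho$ with $\kappa,\lambda\in\mathbb Z$.

**Lemma 2.2.1.** *Let $A$ be a square matrix over $E[t]$.*

(a) *If $A'$ is obtained from $A$ by setting some variables equal to zero, then $\delta_\rho(A)\le\delta_\rho(A')$.*

(b) *If $A$ is invertible over $E(t)$, then $\delta_\rho(A)$ is a concave nondecreasing function of $\rho$.*

(c) *Let $t$ be a single variable. If $A(\lambda)$ is invertible for one central $\lambda\in E$, then it is invertible for all but finitely many central $\lambda$.*

*Proof.* First let $t$ be a single variable. By Euclidean division, elementary row operations and interchanges over $E[t]$ make $A$ triangular, with diagonal entries $f_1,\dots,f_N$. These operations are compatible with the substitution of a central value for $t$. We have $\delta_\rho(A)=\sum_i v_\rho(f_i)$.

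Now $v_\rho(f_i)\le v(f_i(0))$. If $f_i\ne0$, then $v_\rho(f_i)$ is concave and nondecreasing, and $f_i$ has finitely many central roots. This proves all three statements for one variable.

For several variables, (a) follows by treating one variable at a time over the division algebra generated by $E$ and the others.

For (b), give $E(t)$ the valuation $v_0$ and adjoin a variable $s$ of weight $\rho$. Multiplying every variable $t$ by $s$ embeds $(E(t),v_\rho)$ isometrically in $E(t)(s)$. The case of one variable then applies. ∎

Fix one variable $t_0$. The substitution $t_0\mapsto t_0+s$ defines a homomorphism
$$E(t)\to E(t)[[s]],\qquad f\mapsto\sum_{r\geq0}\tau_r(f)s^r .$$

**Lemma 2.2.2.** *If $v_\rho(f)\geq\gamma$, then $v_\rho(\tau_rf)\ge\gamma-r\rho$ for all $r$, and*
$$[f]_\gamma(t_0+s)=\sum_{r\ge0}[\tau_rf]_{\gamma-r\rho}\,s^r .$$

*Proof.* It is enough to take $f\ne0$ and $\gamma=v_\rho(f)$. The statement is clear for polynomials. It is preserved by products and, by the geometric series, by inverses. ∎

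### 2.3. Quantum tori

Let $K=k((h))$. Consider the $k[[h]]$-algebra with generators $u_i,w_i$, $1\le i\le n$, in which
$$u_iw_i=(1+h)w_iu_i$$
and generators with different indices commute. It is an iterated skew polynomial ring, hence a Noetherian domain. Let $E_n$ be its field of fractions.

Modulo $h$ this algebra is a commutative polynomial ring. So the $h$-adic order extends to an integer-valued valuation $v$ on $E_n$, and
$$\operatorname{gr}E_n=k(u_1,w_1,\dots,u_n,w_n)[h^{\pm1}] .$$

Set $Q=E_1$. Its center contains $K$. The powers of $u_1$ are eigenvectors for conjugation by $w_1$ with distinct central eigenvalues, so they are linearly independent over the center. Thus Proposition 1.1.1(b) applies to $Q$. For $f\in Q$ let $f^{(i)}\in E_n$ be its image under $u_1\mapsto u_i$, $w_1\mapsto w_i$.

Let $L_n=E_n(t)$, where $t$ consists of the variables $t_{jab}$, $1\le j\le g$, $1\le a,b\le n$. For every $\rho$ the field of fractions of the graded ring of $(L_n,v_\rho)$ is the rational function field
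$$G_n=k(h,u,w,t).$$

For $0\le l<m$, let $\iota_l:L_n\to L_{mn}$ add $ln$ to the indices $i,a,b$. These maps are isometric $K$-embeddings, and their images commute with one another. For $r\le m$ define $K$-linear maps on the $r$-th tensor power of $L_n$ over $K$ by
$$\iota(f_0\otimes\dots\otimes f_{r-1})=\iota_0(f_0)\cdots\iota_{r-1}(f_{r-1}),\qquad
\mu(f_0\otimes\dots\otimes f_{r-1})=f_0\cdots f_{r-1}.$$

Fix $\rho$. We say that a tensor has *level at least* $\gamma$ if it is a sum of tensors $f_0\otimes\dots\otimes f_{r-1}$ with $\sum_l v_\rho(f_l)\ge\gamma$.

**Lemma 2.3.1.** (a) *A tensor $\theta$ has level at least $\gamma$ if and only if $v_\rho(\iota\theta)\ge\gamma$.*

(b) *If $\theta$ has level at least $\gamma$ and its image in $\operatorname{Sym}^r_KL_n$ is zero, then $v_\rho(\mu\theta)>\gamma$.*

*Proof.* Choose a finite-dimensional $K$-subspace $W\subset L_n$ with $\theta\in W^{\otimes r}$. Since $K$ is complete and discretely valued, $W$ has an orthogonal basis $b_1,\dots,b_d$. This means that
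$$v_\rho\Big(\sum\lambda_ib_i\Big)=\min_i v_\rho(\lambda_ib_i)\qquad(\lambda_i\in K).$$

We recall the reason. Suppose that $W'$ has an orthogonal basis and $b\notin W'$. The numbers $v_\rho(b-b')$, $b'\in W'$, are bounded above because $W'$ is complete. Those which are not maximal are values of $v_\rho$ on $W'$, so they lie in finitely many cosets of $\mathbb Z$. Hence a maximum is attained, and the corresponding $b-b'$ extends the basis.

By orthogonality the $\bar b_i$ are linearly independent over $k[h^{\pm1}]$, hence over $k(h)$. The fields $\iota_l(G_n)$ are generated over $k(h)$ by disjoint sets of independent variables. So the products $\iota_0(\bar b_{j_0})\cdots\iota_{r-1}(\bar b_{j_{r-1}})$ are linearly independent over $k(h)$.

Write $\theta=\sum_J\lambda_J\,b_{j_0}\otimes\dots\otimes b_{j_{r-1}}$. Then
$$v_\rho(\iota\theta)=\min_J\Big(v(\lambda_J)+\sum_l v_\rho(b_{j_l})\Big).$$
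This proves the nontrivial direction of (a).

It also shows that in (b) every term of this expansion has level at least $\gamma$. The sum of the $\lambda_J$ over the distinct rearrangements of any fixed $J$ is zero. Since the $\bar b_i$ commute, $[\mu\theta]_\gamma=0$. ∎

## 3. Generic perturbations

### 3.1. Definition

Fix finitely many nonzero elements of $U$, each with a representation. We call them *marked*. Let $\mathcal P$ be the set of all the matrices $P$ and $\tilde P$ of these representations.

Fix $y\in Q^g$ such that $v(y_j)\ge0$ for all $j$ and $P(y)$ is invertible for all $P\in\mathcal P$. Such a point is constructed in Section 4.2. Define $X^{(n)}\in M_n(L_n)^g$ by
$$X^{(n)}_j=\operatorname{diag}\big(y_j^{(1)},\dots,y_j^{(n)}\big)+\big(t_{jab}\big)_{a,b=1}^n .$$
By Lemma 2.2.1(a), $P(X^{(n)})$ is invertible for all $P\in\mathcal P$.

**Proposition 3.1.1.** *Let $f$ be defined at $X^{(n)}$ and let $A=f(X^{(n)})\ne0$. Then $\det\bar A\ne0$ for every $\rho$.*

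*Proof.* We use two kinds of isometric automorphisms of $L_n$. The first is the shift $\sigma$, which adds $1$ to the indices $i,a,b$ modulo $n$. The second, for $\lambda\in(k^*)^n$, fixes $E_n$ and multiplies $t_{jab}$ by $\lambda_a\lambda_b^{-1}$.

Applied to the entries of $X^{(n)}$, each of them acts as conjugation by a matrix over $k$. It therefore acts by the same conjugation on $A$ and on $\bar A$:
$$\sigma(\bar A_{ab})=\bar A_{a+1,b+1},\qquad \lambda(\bar A_{ab})=\lambda_a\lambda_b^{-1}\bar A_{ab}. \tag{3.1}$$

Let $d\ge1$ be the rank of $\bar A$ over $G_n$. Let $p_S$, $|S|=d$, be the Plücker coordinates of its column space. Choose them to be polynomials in $t$ over $k(h,u,w)$ with no common factor. They are then unique up to a common multiplier independent of $t$. So (3.1) gives
$$\lambda(p_S)=\omega(\lambda)\Big(\prod_{a\in S}\lambda_a\Big)p_S,\qquad \sigma(p_S)=\pm\,\omega'\,p_{S+1},$$
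where $\omega(\lambda)$ and $\omega'$ do not depend on $t$ or $S$.

Grade the polynomials by $\deg t_{jab}=\varepsilon_a-\varepsilon_b\in\mathbb Z^n$. Since $k$ is infinite, the first equation shows that each nonzero $p_S$ is homogeneous of degree $\chi+\sum_{a\in S}\varepsilon_a$, where $\chi\in\mathbb Z^n$ does not depend on $S$.

The degree of any monomial has coordinate sum zero, so $\chi$ has coordinate sum $-d$. The second equation shows that $\chi$ is invariant under the cyclic shift. Hence $n$ divides $d$, and $d=n$. ∎

Together with Lemma 2.1.1 this gives:

**Corollary 3.1.2.** *The values $f(X^{(n)})$ form a division algebra $D_n$. Each $\nu_\rho$ is a valuation on $D_n$, and $\delta_\rho=n\nu_\rho$ on $D_n$.*

### 3.2. Stable sizes

For $P\in\mathcal P$ set
$$W_n^P(\rho)=\frac1n\,\delta_\rho\big(P(X^{(n)})\big).$$
For a marked element $f=\alpha P^{-1}\beta$, formula (2.1) and Corollary 3.1.2 give
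$$\nu_\rho\big(f(X^{(n)})\big)=W_n^{\tilde P}(\rho)-W_n^P(\rho). \tag{3.2}$$

Let $N$ be the largest size of a matrix in $\mathcal P$. We call $n$ *stable* if

i) $n\ge N$, and $n\ne0$ in $k$;

ii) $W^P_{mn}=W^P_n$ for all $P\in\mathcal P$ and all positive integers $m$ which are nonzero in $k$.

**Proposition 3.2.1.** *A stable $n$ exists.*

*Proof.* In $X^{(mn)}$, set equal to zero all variables outside the $m$ diagonal blocks of size $n$. The result is the direct sum of the tuples $\iota_l(X^{(n)})$. By Lemma 2.2.1(a), $W_{mn}^P\le W_n^P$.

The function $W^P_n$ is concave and nondecreasing by Lemma 2.2.1(b), and $W_n^P(0)\ge0$. Gaussian elimination over $D_n$ writes it as a sum of functions $\nu_\rho(A)$ with $A\in D_n^*$. So its linear pieces $\kappa+\lambda\rho$ have integer coefficients. These coefficients are nonnegative by the properties just listed.

It follows that $W^P_n$ is the minimum of the functions $\kappa+\lambda\rho$ over the set
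$$S_n^P=\{(\kappa,\lambda)\in\mathbb Z_{\ge0}^2\ :\ \kappa+\lambda\rho\ge W_n^P(\rho)\text{ for all }\rho\ge0\}.$$
This set is closed upwards, and $S^P_n\subseteq S^P_{mn}$. Upward closed subsets of $\mathbb Z^2_{\ge0}$ satisfy the ascending chain condition, by Dickson's lemma. Among the $n$ satisfying i), choose one for which the family $(S_n^P)_{P\in\mathcal P}$ is maximal. This $n$ satisfies ii). ∎

### 3.3. The leading form of the trace

From now on $n$ is stable and $X=X^{(n)}$. Let $c=\alpha P^{-1}\beta$ be marked and traceless, and set
$$T=\sum_{i=1}^n c(X)_{ii}\in L_n .$$
Since $L_n$ is not commutative, $T$ need not vanish. The next proposition is the main step of the proof.

**Proposition 3.3.1.** *For every $\rho\ge0$ there is an element $T'\in E_n$ such that*
$$v_\rho(T-T')>\nu_\rho(c(X)).$$

*Proof.* Set $\gamma=\nu_\rho(c(X))$. Fix a variable $t_0=t_{jab}$ and an integer $r\ge1$. Let $e$ be the matrix unit in position $(a,b)$. In the notation of (1.1), define tensors over $K$ by
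$$\theta_i=\sum c_0(X)_{ia}\otimes c_1(X)_{ba}\otimes\dots\otimes c_{r-1}(X)_{ba}\otimes c_r(X)_{bi},\qquad 1\le i\le n .$$
The substitution $t_0\mapsto t_0+s$ replaces $X_j$ with $X_j+se$. So (1.2) gives
$$\tau_r(T)=\sum_i\mu(\theta_i). \tag{3.3}$$

*Step 1. Each $\theta_i$ has level at least $\gamma-r\rho$.*

Choose $m>r$ which is nonzero in $k$. Divide $X^{(mn)}$ into blocks of size $n$, with block rows and columns numbered $0,\dots,m-1$. For $1\le l\le r$, let $s_l$ be the variable in position $(a,b)$ of the block $(l-1,l)$ of $X_j^{(mn)}$. Set equal to zero all variables outside the diagonal blocks except $s_1,\dots,s_r$. Call the resulting tuple $Y$.

After a permutation of rows and columns $P(Y)$ is block triangular. By stability,
$$\delta_\rho(P(Y))=m\,\delta_\rho(P(X))=\delta_\rho\big(P(X^{(mn)})\big). \tag{3.4}$$

Fix an entry of $c(X^{(mn)})$. By (2.1) its valuation is $\delta_\rho(B)-\delta_\rho(P(X^{(mn)}))$, where $B$ is $P(X^{(mn)})$ bordered by one constant row and one constant column. The same formula holds for $Y$.

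Passing from $X^{(mn)}$ to $Y$ does not decrease the first term, by Lemma 2.2.1(a). It does not change the second term, by (3.4). Therefore
$$\nu_\rho(c(Y))\ge\nu_\rho\big(c(X^{(mn)})\big)=\gamma ,$$
where the equality follows from (3.2) and stability.

Now expand $P(Y)^{-1}$ as a finite geometric series around its block diagonal part. The entry $(i,i)$ of the block $(0,r)$ of $c(Y)$ is $s_1\cdots s_r\,\iota(\theta_i)$. Hence $v_\rho(\iota\theta_i)\ge\gamma-r\rho$, and Lemma 2.3.1(a) applies.

*Step 2. We have $v_\rho(\tau_rT)>\gamma-r\rho$.*

Let $\theta'$ be the image of $\sum_i\theta_i$ under the map
$$f_0\otimes f_1\otimes\dots\otimes f_r\longmapsto f_rf_0\otimes f_1\otimes\dots\otimes f_{r-1}.$$
By Step 1, $\theta'$ has level at least $\gamma-r\rho$. Write each $\theta_i$ as a sum of pure tensors of that level. Changing the order of the factors in a product does not change its leading form. So (3.3) gives
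$$v_\rho(\tau_rT-\mu\theta')>\gamma-r\rho .$$

On the other hand, $\sum_i c_r(X)_{bi}\,c_0(X)_{ia}=(c_rc_0)(X)_{ba}$. Thus $\theta'$ is obtained from the tensor $\Theta_r$ of Lemma 1.3.1 by applying the $k$-linear map $f\mapsto f(X)_{ba}$ to every factor. Its image in $\operatorname{Sym}_K^rL_n$ is therefore zero. By Lemma 2.3.1(b), $v_\rho(\mu\theta')>\gamma-r\rho$. This completes Step 2.

*Step 3. We have $[T]_\gamma\in\operatorname{gr}E_n$.*

By Step 2 and Lemma 2.2.2, the rational function $[T]_\gamma\in G_n$ is unchanged by $t_0\mapsto t_0+s$, where $s$ is an indeterminate. So it does not involve $t_0$. This is valid in every characteristic, because Step 2 holds for all $r\geq 1$. Since $t_0$ was arbitrary, $[T]_\gamma\in k(h,u,w)$.

Write $b_0[T]_\gamma=a_0$ with $a_0,b_0\in\operatorname{gr}E_n$ and $b_0\neq0$. Since $[T]_\gamma$ is homogeneous, we may replace $b_0$ by one of its nonzero homogeneous components, and $a_0$ by the matching component. Then $b_0$ is invertible in $\operatorname{gr}E_n$, which proves Step 3.

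Now take for $T'$ any lift of $[T]_\gamma$ to $E_n$. ∎

## 4. Proof of the main theorem

### 4.1. The first change of valuation

For a marked element $f$ define
$$\varphi_f(\rho)=v(f(y))-\nu_\rho(f(X)),\qquad\rho\ge0 .$$
This function is continuous and has finitely many linear pieces. The definition extends to the group generated by the marked elements. By Corollary 3.1.2,
$$\varphi_{ff'}=\varphi_f+\varphi_{f'} . \tag{4.1}$$

**Example.** Let $g=2$, $c=[x_1,x_2]$, $y=(u_1,w_1)$ and $n\ge2$. Then $c(y)=hw_1u_1$ and $T=h\sum_i w_iu_i$. We have $\nu_\rho(c(X))=\min(1,\rho)$, so $\varphi_c(\rho)=\max(0,1-\rho)$.

Every traceless element behaves similarly.

**Proposition 4.1.1.** *Let $c$ be marked and traceless. There is a number $\rho(c)>0$ such that $\varphi_c=0$ on $[\rho(c),\infty)$ and $\varphi_c>0$ on some interval $(\rho(c)-\epsilon,\rho(c))$.*

*Proof.* Let $X_0$ be the value of $X$ at $t=0$. Set
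$$\gamma_0=v(c(y)),\qquad T_0=\sum_{i=1}^n c(y)^{(i)}\in E_n .$$
The leading form of $c(y)$ is $h^{\gamma_0}\psi(u_1,w_1)$ for a nonzero rational function $\psi$. The sum $\sum_i\psi(u_i,w_i)$ is nonzero. This is clear if $\psi$ is not constant, and otherwise it holds because $n\neq0$ in $k$. So $v(T_0)=\gamma_0$.

*Step 1. For large $\rho$ we have $\varphi_c(\rho)=0$ and $v_\rho(T-T_0)>\gamma_0$.*

Write $P(X)=P(X_0)(1+B)$. The entries of $B$ are linear forms in $t$, so $\nu_\rho(B)\to\infty$ as $\rho\to\infty$. For large $\rho$ the matrix $1+B$ is invertible over the valuation ring, and $(1+B)^{-1}-1=-B(1+B)^{-1}$. Hence $\nu_\rho(c(X)-c(X_0))\to\infty$. Since $c(X_0)$ is diagonal with entries $c(y)^{(i)}$, Step 1 follows.

Let $\rho_0\ge0$ be the least number such that $\varphi_c=0$ on $[\rho_0,\infty)$.

*Step 2. We have $v_\rho(T-T_0)>\gamma_0$ for all $\rho\ge\rho_0$.*

Suppose not. By continuity and Step 1 there is a largest $\rho_1\ge\rho_0$ at which the inequality fails. Since $\nu_{\rho_1}(c(X))=\gamma_0$, Proposition 3.3.1 gives $T'\in E_n$ with $v_{\rho_1}(T-T')>\gamma_0$.

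For $\rho$ slightly larger than $\rho_1$, both $v_\rho(T-T')$ and $v_\rho(T-T_0)$ exceed $\gamma_0$. Hence $v(T'-T_0)>\gamma_0$. This last valuation does not depend on $\rho$. So $v_{\rho_1}(T-T_0)>\gamma_0$, a contradiction.

*Step 3. We have $\rho_0>0$.*

For $\rho=0$ the entries of $X$ lie in the valuation ring. Their residues are algebraically independent over $k$, so they form a tuple $Z$ of generic $n\times n$ matrices.

Since $n\ge N$, Proposition 1.1.1(a) shows that $P(Z)$ and $\tilde P(Z)$ are invertible. Thus $c(X)$ has entries in the valuation ring, and its residue is the invertible matrix $c(Z)$. This matrix has trace zero because $c$ is traceless. Therefore
$$v_0(T)>0=\nu_0(c(X)).$$
If $\rho_0$ were zero, Step 2 would give $v_0(T)=\gamma_0=\nu_0(c(X))$. This proves Step 3.

By Step 2 and continuity, $v_\rho(T)=\gamma_0$ in a neighborhood of $\rho_0$. There we have $\nu_\rho(c(X))\le v_\rho(T)=\gamma_0$, that is, $\varphi_c\ge0$.

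On a small interval $[\rho_0-\epsilon,\rho_0]$ the function $\varphi_c$ is linear and vanishes at $\rho_0$. By the choice of $\rho_0$ it does not vanish identically. So it is positive on $(\rho_0-\epsilon,\rho_0)$, and we may take $\rho(c)=\rho_0$. ∎

### 4.2. Proof of Theorem 1.2.2

Suppose that
$$c_1\cdots c_m=f\prod_l f_lf_l'f_l^{-1}f_l'^{-1}, \tag{4.2}$$
where the $c_i$ are traceless, $f_l,f_l'\in U^*$, and $f$ is defined and nonzero at a point $\zeta\in k^g$. Then all the $c_i$ are nonzero.

Mark the elements $c_i,f,f_l,f_l'$. For $f$, use a representation with $P(\zeta)$ invertible.

By Proposition 1.1.1(b) there is $y'\in Q^g$ at which all matrices of $\mathcal P$ are invertible. By Lemma 2.2.1(c) they are invertible at $\zeta+\lambda(y'-\zeta)$ for all but finitely many $\lambda\in K$. Take for $\lambda$ a sufficiently high power of $h$. We obtain a point $y$ as in Section 3.1 with $v(y_j-\zeta_j)>0$ for all $j$. Choose a stable $n$ for these data.

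For $\rho>0$ both $y$ and $X$ reduce to the scalar point $\zeta$. Hence $f(y)$ and $f(X)$ reduce to the nonzero scalar $f(\zeta)$, and $\varphi_f(\rho)=0$. By (4.1) and (4.2),
$$\varphi_{c_1}(\rho)+\dots+\varphi_{c_m}(\rho)=0\qquad\text{for all }\rho>0 .$$

Let $\rho^*=\max_i\rho(c_i)>0$, and take $\rho$ slightly less than $\rho^*$. By Proposition 4.1.1, the terms with $\rho(c_i)=\rho^*$ are positive and all the other terms are zero. This contradiction proves Theorem 1.2.2. ∎
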